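\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmeticity by transport of frames]{Arithmeticity of maximal rank abelian actions by transport of Lyapunov frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the arithmeticity theorem of Katok and Rodriguez Hertz: a smooth action of $\Z^{m-1}$, $m\ge3$, on an $m$-manifold, with an ergodic measure of positive entropy whose exponents are in general position, is isomorphic up to a finite permutation to an affine action on the torus or on its quotient by $\pm\Id$. The isomorphism is smooth along stable manifolds and Whitney smooth off a set of small measure. We obtain it by composing $m$ commuting flows on the bundle of Lyapunov frames. The argument uses neither holonomies nor a reduction to the weakly mixing case.
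\end{abstract}
\maketitle

\section*{Introduction}

Let $\alpha$ be a $C^r$ action, $1<r\le\infty$, of $A=\Z^{m-1}$ on a manifold $M$ of dimension $m\ge3$. If $M$ is not compact we require, as in \cite{KRH}, uniform bounds under which smooth ergodic theory applies. Let $\mu$ be an ergodic invariant probability measure. The pair $(\alpha,\mu)$ is a \emph{maximal rank positive entropy action} if
\begin{enumerate}
\item the Lyapunov exponents $\chi_1,\dots,\chi_m\colon\R^{m-1}\to\R$ are in general position, that is, any $m-1$ of them are linearly independent;
\item some element of $A$ has positive entropy.
\end{enumerate}

The models are the \emph{Cartan actions}. These are the actions of $\Z^{m-1}$ by affine maps of $\T^m$ in which the linear part of each nonzero element is hyperbolic and diagonalizable over $\R$, together with the actions they induce on $\T^m_\pm=\T^m/\{\pm\Id\}$ when they commute with $-\Id$.

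Kalinin, Katok and Rodriguez Hertz \cite{KKRH} showed that $\mu$ is absolutely continuous. Starting from this fact, Katok and Rodriguez Hertz \cite[Theorem 1]{KRH} proved that $(\alpha,\mu)$ is a Cartan action up to a finite permutation. They construct global affine holonomies between stable manifolds and assemble them into a measurable covering of $M$. Their method was later adapted by Uzman \cite{U} to actions of $\R^k$ and by Brown and Lee \cite{BL} to actions of lattices.

Here we reach the same theorem from the same starting point by a more direct route. We do not treat the topological applications that form the second part of \cite{KRH}.

\section{Formulation of results}

\subsection{The arithmeticity theorem}
We write $ax$ for $\alpha(a)x$ and $a^n$ for $\alpha(na)$. A map is $C^{r-}$ if it is $C^s$ for all $s<r$. For $r=\infty$ this means $C^\infty$.

\begin{thm}\label{main}
Let $(\alpha,\mu)$ be a $C^r$ maximal rank positive entropy action. There are
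\begin{itemize}
\item disjoint sets $R_1,\dots,R_n\subset M$ of measure $1/n$, permuted transitively by $\alpha$, with common stabilizer $\Gamma\cong\Z^{m-1}$,
\item a Cartan action $\alpha_0$ of $\Gamma$ on $L=\T^m$ or $L=\T^m_\pm$,
\item measurable maps $h_j\colon R_j\to L$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item $h_j$ is bijective almost everywhere and takes the normalized restriction of $\mu$ to Haar measure.
\item $h_j\circ\alpha(a)=\alpha_0(a)\circ h_j$ for $a\in\Gamma$.
\item For almost every $x\in R_j$ and every $a\in A$, the map $h_j$ restricts to a $C^{r-}$ diffeomorphism from the stable manifold of $x$ for $\alpha(a)$ onto the corresponding affine leaf in $L$.
\item $h_j$ is $C^{r-}$ in the sense of Whitney on unions of local stable manifolds whose complements in $R_j$ have arbitrarily small measure. More precisely, for each $\delta>0$ there are a compact set $Y\subset R_j$ with $\mu(R_j\setminus Y)<\delta$ and a $C^{r-}$ diffeomorphism from a neighborhood of $Y$ into $L$ which agrees with $h_j$ on $Y$ and on all local stable manifolds of codimension at least two, of a fixed size, through points of $Y$.
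\end{enumerate}
\end{thm}

\begin{rem}
Sets and maps are defined modulo null sets. The restriction of $h_j$ to a typical leaf means the continuous map that agrees with $h_j$ almost everywhere on the leaf. The permutation of the $R_j$ is called cyclic in \cite{KRH}. This has to be read as transitive, since $A$ can act on $\T^m\times(\Z/2\Z)^2$ by a Cartan action on the first factor and transitively by translations on the second.
\end{rem}

\begin{rem}
Item (4) applies to each Lyapunov foliation and, since $m\ge3$, to the stable foliation of at least one of $a$ and $-a$ for each $a\ne0$. The statement in \cite{KRH} does not specify the element whose local stable manifolds saturate the set. The proof there gives smoothness on the intersection of a local stable saturation with a local unstable saturation, and (4) covers such intersections. For saturations by leaves of codimension one we assert only the leafwise smoothness (3).
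\end{rem}

\subsection{Results used in the proof}\label{facts}
A set $I\subset\{1,\dots,m\}$ is \emph{proper} if $0<|I|<m$, and $\R^I\subset\R^m$ is the span of the basis vectors $e_i$, $i\in I$. Throughout, $X$ is an invariant Borel set of full measure, which we may shrink countably many times. Over $X$ the Oseledets theorem gives an invariant splitting $TM=E_1\oplus\dots\oplus E_m$ into lines with exponents $\chi_i$. Put $E^I=\bigoplus_{i\in I}E_i$. Besides the classical ergodic theorems and Whitney's extension theorem, we quote two results.

\smallskip
\noindent\textbf{Stable manifolds} (\cite{BP,Ru}; for commuting maps see \cite{BRW} and \cite[Section 2]{KKRH}).
Suppose $\chi_i(a)<0$ for $i\in I$ and $\chi_i(a)>0$ for $i\notin I$. The stable manifolds of $a$ through points of $X$ are injectively immersed $C^{r-}$ manifolds tangent to $E^I$. They depend only on $I$ and are denoted $W^I(x)$. They are equal or disjoint, $A$ permutes them, and $W^J(x)$ is a submanifold of $W^I(x)$ for $J\subset I$.

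We use the local theorem in rescaled Lyapunov charts. Let $s\in(1,r)$ be a noninteger, let $\eta>0$, and let $0<\nu<e^{\chi_i(a)}<\kappa_0<1$ for all $i\in I$. There are measurable families of Euclidean norms on $E^I(x)$, with unit balls $B_x$, and of $C^s$ embeddings $\psi_x\colon B_x\to W^I(x)$, with $\psi_x(0)=x$ and $D_0\psi_x=\Id$, such that $f_x=\psi_{ax}^{-1}\circ a\circ\psi_x$ maps $B_x$ into $B_{ax}$ and, on $E^I$,
\begin{equation}\label{charts}
\|D_xa\|\le\kappa_0,\qquad \|(D_xa)^{-1}\|\le\nu^{-1},\qquad \|f_x-D_xa\|_{C^s}\le\eta .
\end{equation}
Moreover, $W^I(x)=\bigcup_{n\ge0}a^{-n}\psi_{a^nx}(B_{a^nx})$.

\smallskip
\noindent\textbf{Absolute continuity} (\cite[Main Theorem, Section 3.1 and Theorem 4.1]{KKRH}, in the form given in \cite[Section 2]{KRH2}).
The measure $\mu$ has a density $\rho$ with respect to volume. Its conditional measures on the Lyapunov leaves $W^i=W^{\{i\}}$ are equivalent to length. In particular, a $\mu$-null set meets almost every leaf $W^i(x)$ in a set of zero length.

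\smallskip
We may assume that $\rho(ax)\,|\det D_xa|=\rho(x)>0$ on $X$. Poincar\'e recurrence then gives $\sum\chi_i=0$. By general position,
\begin{equation}\label{iso}
(\chi_1,\dots,\chi_m)\colon\R^{m-1}\to\Big\{y\in\R^m:\sum y_i=0\Big\}\quad\text{is an isomorphism.}
\end{equation}
So any nonempty open cone of values of the exponents is attained in any finite index subgroup of $A$. In particular $W^I$ exists for every proper $I$.

\subsection{Structure of the proof and relation to earlier work}
Each leaf $W^I$ carries an affine structure. As $m\ge3$, any two Lyapunov directions lie in a common leaf, so an entire Lyapunov frame can be transported along a curve $W^i$. This defines $m$ flows on the frame bundle. The main observation is that they commute. Indeed, a commutator takes place inside one affine leaf of codimension one, so it fixes $m-1$ vectors of the frame, and it fixes the last because transport preserves volume.

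The orbit of one frame gives a map $\Phi\colon\R^m\to M$. It has no preferred stable or unstable direction, and its deck transformations are affine by the group law. One lemma of real analysis shows that $\Phi$ is a local diffeomorphism in the sense of Whitney. This yields both the finite decomposition and item (4). Finally, the periods of $\Phi$ span $\R^m$, for otherwise there would be an invariant vector field.

These steps replace the following parts of \cite{KRH}: the reduction to a Bernoulli component, the inductive construction of holonomies and the proof of their compatibility, the change of base point for the covering map, the local product structure of $\mu$, and the case analysis of a measurable family of homoclinic groups.

The plan of passing from affine leaves to a developing map and its deck group is that of \cite{KRH}. Proposition~\ref{affine} is known \cite{KRH,KS} and is proved here for completeness. Spatzier and Vinhage \cite{SV} compose flows along Lyapunov foliations to obtain homogeneous structures for uniformly hyperbolic actions. Rodriguez Hertz and Wang \cite{RW} use motions of frames to the same end for analytic actions of lattices. Lemma~\ref{whitney} is a variant of Journ\'e's lemma \cite{J} and of its versions for Cantor sets \cite{dlL,NT}, and its proof uses their method of interpolation on grids.

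\section{Affine structures and frames}

We use a familiar form of the Hopf argument (compare \cite[Section 4.1]{KRH2}). Given finitely many measurable objects on $X$, Luzin's theorem provides increasing compact sets $C_l$, with $\mu(C_l)\to1$, on which these objects are continuous. By Birkhoff's theorem, for almost every $x$ the frequency of visits of $a^nx$ to $C_l$ exceeds $1/2$ once $l$ is large. So after shrinking $X$, for \emph{all} $x,y\in X$ and $a\in A$ there is an $l$ such that $a^nx,a^ny\in C_l$ for infinitely many $n>0$. We call these $n$ \emph{good times}. The objects always include $\rho$ and unit vectors spanning the $E_i$. For a family of $C^{1+\theta}$ maps we require, on unit balls, continuity in $C^1$ and boundedness in $C^{1+\theta}$.

\subsection{Affine structures}

\begin{prop}\label{affine}
For proper $I$ and $x\in X$ there are $C^{r-}$ diffeomorphisms $H^I_x\colon E^I(x)\to W^I(x)$, measurable in $x$, with $H^I_x(0)=x$ and $D_0H^I_x=\Id$, such that
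\begin{enumerate}
\item[(i)] $b\circ H^I_x=H^I_{bx}\circ D_xb$ for all $b\in A$;
\item[(ii)] $H^J_x$ is the restriction of $H^I_x$ if $J\subset I$;
\item[(iii)] if $y\in X\cap W^I(x)$, then $(H^I_x)^{-1}\circ H^I_y$ is affine, and its linear part takes $E_j(y)$ to $E_j(x)$ for each $j\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ with $1+\theta<r$. By \eqref{iso} choose $a$ whose exponents are negative and nearly equal on $I$ and positive off $I$. We can then take $\nu<\kappa_0<\kappa<1$ with $\kappa^{1+\theta}<\nu$ in \eqref{charts}. Fix a noninteger $s\in[1+\theta,r)$.

\emph{Existence.} Let $\xi$ and $g$ be defined on unit balls, with $\xi(0)=0$, $D_0\xi=0$ and $\|g\|_{C^s}\le1$. The chain rule gives $\|D\xi\circ g\|_{C^{s-1}}\le C\|\xi\|_{C^s}\|g\|_{C^s}^\theta$, and hence
\[
\|\xi\circ g\|_{C^s}\le C\|\xi\|_{C^s}\|g\|_{C^s}^{1+\theta},\qquad C=C(s,m).
\]
Apply this to the nonlinear part of $f_{a^nx}$ and to $g_n=f_{a^{n-1}x}\circ\dots\circ f_x$. If $\kappa_0+C\eta\le\kappa$, induction gives $\|g_n\|_{C^s}\le\kappa^n$, and so
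\[
\big\|(D_xa^{n+1})^{-1}g_{n+1}-(D_xa^n)^{-1}g_n\big\|_{C^s}\le C\eta\,\nu^{-n-1}\kappa^{(1+\theta)n}.
\]
Thus $(D_xa^n)^{-1}g_n$ converges in $C^s$ to a map $G_x$, tangent to the identity at $0$, with $G_{ax}\circ f_x=D_xa\circ G_x$. For small $\eta$ the map $G_x$ is $C^1$ close to the identity, so it is an embedding whose image contains $\frac12B_x$. The maps
\[
(D_xa^n)^{-1}\circ G_{a^nx}\circ\psi_{a^nx}^{-1}\circ a^n
\]
extend one another and define a diffeomorphism $W^I(x)\to E^I(x)$. Its inverse $H_x=H^I_x$ satisfies (i) for $b=a$.

\emph{Uniqueness.} Let $J\subset I$, and let $H'_y\colon E^J(y)\to W^I(y)$ be any measurable family of $C^{1+\theta}$ maps with $H'_y(0)=y$ and $a\circ H'_y=H'_{ay}\circ D_ya$. We claim that $F=H_x^{-1}\circ H'_y$ is affine whenever $x,y\in X$ and $y\in W^I(x)$. Put
\[
F_n=H_{a^nx}^{-1}\circ H'_{a^ny}=D_xa^n\circ F\circ(D_ya^n)^{-1}.
\]
For fixed $v$, the segment $[0,D_ya^nv]$ and its image under $F_n$ both shrink to $0$. At good times $DH_{a^nx}$ is uniformly injective near $0$. Differentiating $H_{a^nx}\circ F_n=H'_{a^ny}$, we see that at large good times $DF_n$ is uniformly bounded on the segment, and then that it is uniformly $\theta$-H\"older there. Therefore
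\[
\|D_vF-D_0F\|\le C\,\|(D_xa^n|_{E^I})^{-1}\|\,\|D_ya^n|_{E^I}\|^{1+\theta}\,|v|^\theta\longrightarrow0,
\]
which proves the claim.

Taking $y=x$, we find that $H'_x$ is the restriction of $H_x$ as soon as $D_0H'_x$ is the inclusion. Applied to the families built with other values of $s$, this shows that $H_x$ is $C^{r-}$. Applied to $b^{-1}\circ H_{bx}\circ D_xb$ it gives (i). Once (i) is known for all proper sets, it applies to $H^J_x$ and gives (ii).

Finally take $H'=H$, and let $j\ne k$ be in $I$. Choose $b$ contracting $E^I$ with $\chi_k(b)>\chi_j(b)$. By (i) and the argument above, $D_xb^n\circ D_0F\circ(D_yb^n)^{-1}$ is bounded at good times for $b$. A nonzero component $E_j(y)\to E_k(x)$ of $D_0F$ would make it grow exponentially. This proves (iii).
\end{proof}

\subsection{Transport of frames}
A \emph{frame} at $x\in X$ is a linear isomorphism $p\colon\R^m\to T_xM$ with $pe_i\in E_i(x)$ for all $i$. The group $A$ acts on frames by $ap=D_xa\circ p$. The group $\cD$ of invertible diagonal matrices $d=\diag(d_i)$ acts on the right, transitively on the frames at each point. For $I$ proper and $u\in\R^I$ put $H_p(u)=H^I_x(pu)$. By (ii) this does not depend on $I$.

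Suppose that $y=H_p(\tau e_i)$ lies in $X$. Define $\phi^i_\tau p$ by
\[
(\phi^i_\tau p)\,e_j=\partial_jH_p(\tau e_i),\qquad j=1,\dots,m.
\]
This makes sense because $\{i,j\}$ is proper, and it is a frame at $y$ by (iii). Let $q=\phi^i_\tau p$ and let $I\ni i$ be proper. The affine map $H_p^{-1}\circ H_q$ of $\R^I$ sends $0$ to $\tau e_i$ and has derivative $\Id$. Hence
\begin{equation}\label{shift}
H_{\phi^i_\tau p}(u)=H_p(\tau e_i+u),\qquad u\in\R^I .
\end{equation}
From \eqref{shift}, (i) and the definition we get, whenever the left sides are defined,
\begin{equation}\label{rules}
\phi^i_\sigma\phi^i_\tau p=\phi^i_{\sigma+\tau}p,\qquad
\phi^i_\tau(ap)=a\phi^i_\tau p,\qquad
\phi^i_\tau(pd)=(\phi^i_{d_i\tau}p)\,d .
\end{equation}

Given an orientation of $T_xM$, let $\omega(p)=\rho(x)\vol(pe_1,\dots,pe_m)$ be the signed $\mu$-volume of $p$.

\begin{lem}\label{volume}
If $TM$ is oriented continuously along $W^i(x)$, then $\omega(\phi^i_\tau p)=\omega(p)$.
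\end{lem}

\begin{proof}
The ratio $\omega(\phi^i_\tau p)/\omega(p)$ does not change when an element of $A$ or of $\cD$ is applied to both frames. Choose $a$ with $\chi_i(a)<0$, and let $p_n$ be $a^np$ with its vectors normalized to unit length. By \eqref{rules} the ratio equals $\omega(\phi^i_{\tau_n}p_n)/\omega(p_n)$, where $\tau_n=\tau|D_xa^n(pe_i)|\to0$. At good times for the two base points, $\rho$, the splitting and the maps $H^I$ vary continuously. So along a subsequence $p_n$ and $\phi^i_{\tau_n}p_n$ converge to the same frame, and the two densities converge to the same positive number. The ratio is therefore $1$.
\end{proof}

\begin{prop}\label{commute}
$\phi^j_\sigma\phi^i_\tau p=\phi^i_\tau\phi^j_\sigma p$ whenever both sides are defined.
\end{prop}

\begin{proof}
Choose $k\notin\{i,j\}$ and let $I$ be the complement of $\{k\}$. By \eqref{shift}, either side is a frame $q$ with $H_q(u)=H_p(\tau e_i+\sigma e_j+u)$ for $u\in\R^I$. So the two frames have the same base point and the same vectors $qe_l$ for $l\ne k$. All four transports take place in $W^I(x)\cong\R^{m-1}$, along which $TM$ can be oriented. By Lemma~\ref{volume} the two frames have the same signed volume. Their $k$-th vectors lie on the same line $E_k$, so these agree too.
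\end{proof}

\subsection{The developing map}
We shrink $X$ a last time. Let $X_0=X$, and let $X_{l+1}$ consist of those $x\in X_l$ for which $W^i(x)\setminus X_l$ has zero length for all $i$. These sets are invariant, and they have full measure by absolute continuity. Replace $X$ by $\bigcap X_l$.

Now for \emph{every} frame $p$, the frame $\phi^i_\tau p$ is defined for almost every $\tau$. By Fubini's theorem, every word $\phi^{i_l}_{\tau_l}\cdots\phi^{i_1}_{\tau_1}p$ is defined for almost every $(\tau_1,\dots,\tau_l)$. By Proposition~\ref{commute} its letters can be rearranged at will, again almost everywhere. For $t\in\R^m$ put
\[
\phi_t=\phi^m_{t_m}\cdots\phi^1_{t_1},\qquad \Phi_p(t)=\text{the base point of }\phi_tp .
\]
Then $\Phi_p\colon\R^m\to X$ is measurable and defined almost everywhere. By \eqref{rules},
\begin{equation}\label{equiv}
\Phi_{ap}=a\circ\Phi_p,\qquad \Phi_{pd}=\Phi_p\circ d .
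\end{equation}

Fix one frame $p$ for the rest of the paper, and write $\Phi=\Phi_p$ and $p_t=\phi_tp$. Rearranging the word $\phi_u\phi_tp$ into $\phi_{t+u}p$ and using \eqref{shift}, we find that for almost every $t$
\begin{align}
\Phi(t+u)&=\Phi_{p_t}(u)&&\text{for almost every }u\in\R^m,\label{group}\\
\Phi(t+u)&=H_{p_t}(u)&&\text{for almost every }u\in\R^I,\ I\text{ proper}.\label{leaf}
\end{align}

\section{Smoothness in the sense of Whitney}

By \eqref{leaf}, $\Phi$ is smooth on almost every coordinate hyperplane. This is all that we need in order to prove Whitney smoothness. For a compact interval $\Delta$ and $K\subset\Delta$, let $S(K)$ be the set of points of $\Delta^m$ with at least two coordinates in $K$.

\begin{lem}\label{whitney}
Let $F\colon\R^m\to\R^{m'}$ be measurable. Suppose that for each $i$ and almost every $c$, the restriction of $F$ to $\{t_i=c\}$ agrees almost everywhere with a $C^{r-}$ map $F_{i,c}$. Then there are compact sets $K\subset\Delta$, with $\Delta\setminus K$ of arbitrarily small measure, such that $F$ agrees almost everywhere on $S(K)$ with a $C^{r-}$ map defined on $\R^m$.
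\end{lem}

\begin{proof}
First fix a noninteger $s\in(1,r)$, and let $k=\lfloor s\rfloor$. Take a bounded open interval $\Delta'\supset\Delta$. Let $K_0$ be the set of $c\in\Delta'$ for which all $F_{i,c}$ have $C^s$ norm at most $C_0$ in $(\Delta')^m$. (The $F_{i,c}$ are limits of mollifications, so they are measurable in $c$.) For large $C_0$ the set $K_0$ has nearly full measure. By the theorems of Lebesgue and Egorov, there is a compact $K\subset K_0\cap\Delta$ of nearly full measure on which the density of $K_0$ tends to $1$ uniformly.

Let $\Sigma$ be the set of $t\in(\Delta')^m$ that have two coordinates in $K_0$ and satisfy $F(t)=F_{i,t_i}(t)$ for all $i$. The density of $\Sigma$ tends to $1$ uniformly at the points of $S(K)$. A line parallel to an axis and meeting $\Sigma$ lies in a hyperplane $\{t_i=c\}$ with $c\in K_0$. So on each such line, $F|_\Sigma$ is the restriction of a map of $C^s$ norm at most $C_0$.

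\emph{Approximation on one cube.} Let $Q=Q(z,\sigma)$ be the cube with center $z\in S(K)$ and side $\sigma$. Divide each of its $m$ sides into $2k+1$ equal intervals, and choose a node in each of the $k+1$ odd-numbered ones. Choose also a point $t\in Q$. Make all choices uniformly and independently. Consider the grid of points whose $i$-th coordinate is, for each $i$, either $t_i$ or a node of the $i$-th side. Each of its $(k+2)^m$ points misses $\Sigma$ with probability at most $(2k+1)^m|Q\setminus\Sigma|/|Q|$. Hence for $\sigma\le\sigma_0$, with $\sigma_0$ independent of $z$, we can fix the nodes so that the grid lies in $\Sigma$ for all $t$ in a set $Q^*\subset Q$ of relative measure at least $1-2^{-m-2}$.

Let $\cI_i$ be Lagrange interpolation at the nodes in the $i$-th variable. Since the nodes are $\sigma/(2k+1)$-separated, $\cI_i$ is uniformly bounded in the sup norm. It reproduces polynomials of degree $k$, so its error on $C^s$ maps is $O(\sigma^s)$. The polynomial $P_{z,\sigma}=\cI_1\cdots\cI_mF$ is uniformly bounded on $Q$, and
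\begin{equation}\label{approx}
F-P_{z,\sigma}=\sum_{i=1}^m\cI_1\cdots\cI_{i-1}(F-\cI_iF)=O(\sigma^s)\quad\text{on }Q^*.
\end{equation}

\emph{Comparison of cubes.} Let $z,z'\in S(K)$ with $|z-z'|\le\sigma/4$. The two estimates \eqref{approx} for $Q(z,\sigma)$ and $Q(z',\sigma/2)$ hold simultaneously on at least half of the smaller cube. A polynomial of bounded degree is controlled by its supremum on any subset filling half of a cube. (Otherwise, by scaling and compactness, a nonzero polynomial would vanish on a set of positive measure.) So for every multi-index $\beta$,
\begin{equation}\label{compare}
\partial^\beta(P_{z,\sigma}-P_{z',\sigma/2})=O(\sigma^{s-|\beta|})\quad\text{on }Q(z,\sigma).
\end{equation}
Take $z'=z$ and sum over the scales $\sigma=2^{-l}\sigma_0$. For $|\beta|\le k$, the derivative $\partial^\beta P_{z,\sigma}(z)$ converges as $\sigma\to0$, with error $O(\sigma^{s-|\beta|})$. For $|\beta|>k$ it is itself $O(\sigma^{s-|\beta|})$. The limits thus define a polynomial $P_z$ of degree at most $k$, with uniformly bounded coefficients, such that $\partial^\beta(P_z-P_{z,\sigma})=O(\sigma^{s-|\beta|})$ on $Q(z,\sigma)$. Now \eqref{compare}, with $\sigma$ comparable to $|z-z'|$, gives
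\[
\partial^\beta(P_z-P_{z'})(z')=O(|z-z'|^{s-|\beta|}),\qquad |\beta|\le k .
\]
By Whitney's extension theorem \cite[Chapter VI]{St}, the $P_z$ are the Taylor polynomials of a $C^s$ map on $\R^m$. By \eqref{approx}, $P_z(z)=F(z)$ at each point of approximate continuity of $F$ in $S(K)$, hence almost everywhere on $S(K)$.

\emph{All $s$ at once.} Let $s_l\uparrow r$, choose sets $K$ for these exponents with a small total loss of measure, and intersect them. Replace the intersection by the support of Lebesgue measure restricted to it. Density points of $S(K)$ are then dense in $S(K)$, so the extensions have compatible jets on $S(K)$. Whitney's theorem gives a single $C^{r-}$ extension: for finite $r$ the extension operator depends only on $k$ and on the set, and for $r=\infty$ we use the $C^\infty$ version \cite{W}.
\end{proof}

\begin{cor}\label{local}
There are compact sets $Z\subset\Delta^m$, with $\Delta^m\setminus Z$ of arbitrarily small measure, and $C^{r-}$ local diffeomorphisms $\tilde\Phi$ from a neighborhood of $Z$ to $M$, such that
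\begin{equation}\label{ext}
\tilde\Phi(t+u)=H_{p_t}(u)
\end{equation}
for all $t\in Z$ and all $u$ in a fixed neighborhood of $0$ that have at least two zero coordinates. In particular $\tilde\Phi=\Phi$ on $Z$.
\end{cor}

\begin{proof}
Embed $M$ in a Euclidean space and apply Lemma~\ref{whitney} to $\Phi$. Call the extension $\tilde\Phi$. If $t\in K^m$ and $|I|=m-2$, then $(t+\R^I)\cap\Delta^m\subset S(K)$. By \eqref{leaf}, Fubini's theorem and continuity, \eqref{ext} holds on these slices for almost every $t\in K^m$. Let $Z$ be a large compact set of such $t$ in the interior of $\Delta^m$. Differentiating \eqref{ext} along the axes gives $D_t\tilde\Phi=p_t$, an isomorphism onto $T_{\Phi(t)}M$. It remains to compose $\tilde\Phi$ with the projection of a tubular neighborhood onto $M$.
\end{proof}

\section{The arithmetic structure}

\subsection{The deck group}
By Corollary~\ref{local} there is a set $\Omega\subset\R^m$ of full measure which is a countable union of compact sets, on each of which $\Phi$ is the restriction of a diffeomorphism. We may assume that \eqref{group} and \eqref{leaf} hold for every $t\in\Omega$. Put $R=\Phi(\Omega)$. Since $\rho>0$ on $X$, we have $\mu(R)>0$, and both images and preimages of null sets under $\Phi\colon\Omega\to R$ are null.

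Say that an affine map $g$ of $\R^m$ with linear part $d=d(g)\in\cD$ \emph{covers} $a\in A$ if $a\circ\Phi=\Phi\circ g$ almost everywhere.

\begin{lem}\label{lift}
If $t,t'\in\Omega$ and $a\Phi(t)=\Phi(t')$, then $a$ is covered by a map $g$ with $g(t)=t'$ and $ap_t=p_{t'}\,d(g)$.
\end{lem}

\begin{proof}
The frames $ap_t$ and $p_{t'}$ have the same base point, so $ap_t=p_{t'}d$ with $d\in\cD$. By \eqref{equiv} and \eqref{group}, for almost every $u$,
\[
a\Phi(t+u)=\Phi_{ap_t}(u)=\Phi_{p_{t'}}(du)=\Phi(t'+du).\qedhere
\]
\end{proof}

Thus each set $aR$ is either disjoint from $R$ or equal to $R$ modulo a null set. Since $\mu(R)>0$, the stabilizer $\Gamma$ of $R$ has finite index. By ergodicity the distinct translates $R_j=a_jR$ fill almost all of $M$.

Every element of $\Gamma$ is covered. Let $N$ be the group of all maps covering elements of $\Gamma$, let $\Lambda$ be the subgroup of those covering the identity, and let $T\subset\R^m$ be the group of translations in $\Lambda$. Both $\Lambda$ and $T$ are normal in $N$. Since $\Gamma$ and $\cD$ are abelian,
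\begin{equation}\label{comm}
[N,N]\subset T .
\end{equation}

\begin{prop}\label{lattice}
$T$ is a lattice in $\R^m$.
\end{prop}

\begin{proof}
The map $\Phi$ is injective on some set of positive measure. Such a set meets each of its small translates in positive measure, so $T$ is discrete.

Suppose that $T$ does not span $\R^m$. Its annihilator is invariant under the commuting diagonal matrices $d(g)$, $g\in N$, so it contains a common eigenvector $\ell$. If $\ell(e_i)\ne0$, the eigenvalue is $d_i(g)$. Hence $N$ acts on the line $\R^m/\ker\ell$ by affine maps with slopes $d_i(g)$, and these maps commute by \eqref{comm}. If all slopes equal $1$, put $f=1$. Otherwise one of the maps has a unique fixed point $\ell=c$, all the others fix it, and we put $f=\ell-c$. In both cases $f\ne0$ almost everywhere and $f\circ g=d_i(g)f$ for all $g\in N$.

By Lemma~\ref{lift}, the formula
\[
V(\Phi(t))=f(t)\,p_te_i,\qquad t\in\Omega,
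\]
gives a well-defined, measurable, $\Gamma$-invariant vector field on $R$. It is tangent to $E_i$ and nonzero almost everywhere. For $a\in\Gamma$ with $\chi_i(a)<0$ we get $|V(a^nx)|=|D_xa^nV(x)|\to0$ almost everywhere. This contradicts Poincar\'e recurrence.
\end{proof}

\begin{prop}\label{cartan}
Let $g$ cover $a\in\Gamma$.
\begin{enumerate}
\item[(i)] $\log|d_i(g)|=\chi_i(a)$ for all $i$.
\item[(ii)] $T\cap\R^I=\{0\}$ for every proper $I$.
\item[(iii)] If $a=0$, then $d(g)=\pm\Id$. If $a\ne0$, then $d(g)$ is hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w(t)=p_te_i$. By \eqref{leaf} we may differentiate $a\circ\Phi=\Phi\circ g$ along almost every line parallel to $e_i$. This gives $Da\,w(t)=d_i(g)\,w(gt)$ almost everywhere. In particular $w$ is $T$-periodic. The map $g$ induces a volume preserving map of the torus $\R^m/T$, and $|Da^nw(t)|=|d_i(g)|^n\,|w(g^nt)|$. So (i) follows from Poincar\'e recurrence.

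By (i) and \eqref{iso}, the linear part of some element of $N$ contracts $\R^I$. It preserves the discrete group $T$, which proves (ii).

In a basis of $T$ the matrix $d(g)$ is integral. If it has an eigenvalue $\pm1$, the eigenspace is a coordinate subspace containing a nonzero vector of $T$, so by (ii) it is all of $\R^m$. Thus $d(g)$ is either hyperbolic or $\pm\Id$. By (i) and \eqref{iso}, the second case occurs exactly when $a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{cartan}(iii), either $\Lambda=T$ or $\Lambda$ is generated by $T$ and a reflection $t\mapsto 2c-t$. So $L=\R^m/\Lambda$ is $\T^m$ or $\T^m_\pm$. Let $\pr\colon\R^m\to L$ be the projection. By Proposition~\ref{cartan}(i) a map covers at most one element, so $N/\Lambda\cong\Gamma$. This group acts on $L$, and we call the action $\alpha_0$. As $N/T$ is abelian and $\Gamma$ is free abelian, the surjection $N/T\to\Gamma$ splits. Hence $\alpha_0$ is induced by an affine action of $\Gamma$ on $\R^m/T$, which is Cartan by Proposition~\ref{cartan}(iii).

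Define $h\colon R\to L$ by
\[
h(\Phi(t))=\pr(t),\qquad t\in\Omega .
\]
This is well defined by Lemma~\ref{lift}, and measurable by the choice of $\Omega$. We put $h_j=h\circ a_j^{-1}$. It suffices to check the four items for $h$.

\emph{Items (1) and (2).} The map $\Phi$ is invariant almost everywhere under the countable group $\Lambda$, so it descends to an almost everywhere inverse of $h$. Item (2) restates the relation $a\circ\Phi=\Phi\circ g$. The image of $\mu|_R$ under $h$ is absolutely continuous and $\alpha_0$-invariant. Haar measure is ergodic for a hyperbolic affine map, so this image is a multiple of Haar measure.

\emph{Item (3).} Each nonzero $a\in A$ has a positive multiple in $\Gamma$. By Proposition~\ref{cartan} it has no zero exponent, so its stable manifolds are the leaves $W^I$ for a proper $I$. By \eqref{leaf}, for almost every $t$,
\begin{equation}\label{hleaf}
h(H_{p_t}(u))=\pr(t+u)\quad\text{for almost every }u\in\R^I .
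\end{equation}
Here $H_{p_t}\colon\R^I\to W^I(\Phi(t))$ is a $C^{r-}$ diffeomorphism. By Proposition~\ref{cartan}(ii), the map $u\mapsto\pr(t+u)$ is an injective immersion onto the affine leaf. (If $L=\T^m_\pm$, we discard the null set of $t$ with $2(t-c)\in T+\R^I$.) This proves (3).

\emph{Item (4).} Choose a bounded open set $U\subset\R^m$ that $\pr$ maps diffeomorphically onto a set of full measure in $L$. Apply Corollary~\ref{local} with $\Delta^m\supset U$. Replace $Z$ by a compact subset of $Z\cap U\cap\Omega$, of nearly full measure in $U$, on which \eqref{hleaf} holds. By (1), the set $Y=\Phi(Z)$ has nearly full measure in $R$.

Since $h\circ\Phi=\pr$, the local diffeomorphism $\tilde\Phi$ is injective on the compact set $Z$. It is therefore a diffeomorphism on a neighborhood of $Z$ in $U$, and $\pr\circ\tilde\Phi^{-1}$ is a $C^{r-}$ diffeomorphism from a neighborhood of $Y$ into $L$. By \eqref{ext} and \eqref{hleaf}, there is an $\epsilon>0$ such that it agrees with $h$ on $Y$ and on all the discs
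\[
\{H_{p_t}(u):u\in\R^I,\ |u|\le\epsilon\},\qquad t\in Z,\quad |I|\le m-2 .
\]
These are the local stable manifolds of codimension at least two through the points of $Y$. Their size is uniform by \eqref{ext} and the compactness of $Z$. \qed

\begin{thebibliography}{99}

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BL} A. Brown and H. Lee, \emph{Positive entropy actions by higher-rank lattices}, arXiv:2409.05991.

\bibitem{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, \emph{Smooth ergodic theory of $\Z^d$-actions}, J. Mod. Dyn. \textbf{19} (2023).

\bibitem{J} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana \textbf{4} (1988), 187--193.

\bibitem{KKRH} B. Kalinin, A. Katok and F. Rodriguez Hertz, \emph{Nonuniform measure rigidity}, Ann. of Math. \textbf{174} (2011), 361--400.

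\bibitem{KS} B. Kalinin and V. Sadovskaya, \emph{Normal forms for non-uniform contractions}, J. Mod. Dyn. \textbf{11} (2017); arXiv:1604.03963.

\bibitem{KRH2} A. Katok and F. Rodriguez Hertz, \emph{Measure and cocycle rigidity for certain nonuniformly hyperbolic actions of higher-rank abelian groups}, J. Mod. Dyn. \textbf{4} (2010), 487--515.

\bibitem{KRH} A. Katok and F. Rodriguez Hertz, \emph{Arithmeticity and topology of smooth actions of higher rank abelian groups}, J. Mod. Dyn. \textbf{10} (2016). Our comparisons refer to the 2013 version, arXiv:1305.7262.

\bibitem{dlL} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. \textbf{150} (1992), 289--320.

\bibitem{NT} M. Nicol and A. T\"or\"ok, \emph{Whitney regularity for solutions to the coboundary equation on Cantor sets}, Math. Phys. Electron. J. \textbf{13} (2007), Paper 6.

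\bibitem{RW} F. Rodriguez Hertz and Z. Wang, \emph{Real-analytic actions of higher-rank lattices preserving an ergodic volume}, arXiv:2611.27557.

\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{SV} R. Spatzier and K. Vinhage, \emph{Cartan actions of higher rank abelian groups and their classification}, J. Amer. Math. Soc. \textbf{37} (2024), 731--859.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{U} A. Uzman, \emph{Arithmeticity for smooth maximal rank positive entropy actions of $\R^k$}, arXiv:2307.09433.

\bibitem{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
\end{document}
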